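# Trajectories Across Cutoffs and Jumps Using Nested Symplectic Integrators of Any Order

Claude

*Autonomous unpublished manuscript*

## Abstract

Hoover and Hoover found that high-order integrators, symplectic or not, lose a chaotic cell-model trajectory at nearly the same time. They attributed this to Lyapunov instability. I show that there is a second cause: the potential's cutoff limits fixed-step Runge-Kutta and splitting methods to fourth order. I then remove this limit for general piecewise-smooth potentials, including discontinuous ones with curved interfaces. A symmetric splitting scheme of order $r$ with $s$ force evaluations is converted into an explicit, exactly symplectic, time-reversible integrator of order arbitrarily close to $r$. It needs $s+o(1)$ evaluations per step on average and nearly conserves energy for exponentially long times. In the cell model, with timestep $h$ and Lyapunov exponent $\lambda>0$, the guaranteed time of accuracy rises from $(4/\lambda)\ln(1/h)$ to nearly $(r/\lambda)\ln(1/h)$.

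## I. Introduction

Particle simulations commonly use potentials made of pieces: truncated repulsions, square wells, hard cores. The theory of symplectic integrators assumes smoothness. Both its order estimates and its long-time energy estimates can fail where the pieces meet.

A simple example is the cell model on which Hoover and Hoover [1] compared seven integrators. In double precision their five methods beyond leapfrog stayed accurate until times between 31 and 37, whatever their order or type.

For discontinuous potentials the strongest general results I know are those of Tao and Jin [2]. Their explicit symplectic method is of first order for general interfaces, and a third-order one handles a single flat interface. Their methods of arbitrary order are not symplectic. They also point out that long-time guarantees are lacking, because backward error analysis no longer applies.

The integrator given here has arbitrary order, exact symplecticity and a long-time energy bound together. Section II describes the potentials. Section III establishes the fourth-order barrier and then constructs and analyzes the new method. Section IV includes Lyapunov instability, and Section V relates the results to earlier work. All statements concern exact arithmetic and sufficiently small $h$.

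## II. The Cell Model and Other Piecewise-Smooth Potentials

Let $q$ range over a flat $d$-dimensional torus, and write $z=(q,p)$. The Hamiltonian is $H=T+V$, with

$$
T=\tfrac12|p|^2,\qquad V=U+\sum_a w_a\,(g_a)_+^k. \tag{1}
$$

The sum is finite, $k\ge0$ is an integer, and $u_+^0$ is the unit step. On each *interface* $g_a=0$ we require $\nabla g_a\neq0$. Different interfaces may touch or cross. Put $\rho(q)=\min_a|g_a(q)|$.

The functions $U,w_a,g_a$ belong to Gevrey class 2, meaning $|\partial^\alpha f|\le C^{1+|\alpha|}(|\alpha|!)^2$. This class contains analytic functions and bump functions, and is closed under products and composition. Many-body square wells have the form (1). So do hard spheres, if the step exceeds the available energy.

At an interface the tangential momentum is unchanged. If the particle meets a potential jump $\Delta V$, its normal momentum $v$ becomes $\operatorname{sgn}(v)\sqrt{v^2-2\Delta V}$ when $v^2>2\Delta V$, and $-v$ otherwise. For $k\ge1$ we have $\Delta V=0$.

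A trajectory is *regular* on $[0,t_f]$ if it meets interfaces at finitely many interior times $t_1<t_2<\cdots$, one interface at a time, with $v\ne0$ and $v^2\ne2\Delta V$. We call all these events crossings.

The cell model has $U=0$, $w_a=1$, $k=4$, $g_a=1-|q-o_a|^2$ and energy $1/2$. The centers $o_a$ form a square lattice of spacing 2. To fit (1), use a torus of side 4 and flatten $g_a$, keeping it below $-1$, where $|q-o_a|^2>2$. Since the centers are at least 2 apart,

$$
g_a+g_b\le0\qquad(a\ne b). \tag{2}
$$

Almost every cell-model trajectory is regular. Indeed, the tangent states and the states at contact points of two discs form curves in the three-dimensional energy shell.

## III. Fixed-Step and Nested Integrators and Their Trajectories

### A. The Fourth-Order Barrier for Fixed-Step Integrators

Applied to $\ddot q=F(q)$, an explicit Runge-Kutta or splitting method takes the form

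$$
Q_l=q+c_lhp+h^2\sum_{l'<l}a_{ll'}F(Q_{l'}),
$$
$$
q^+=q+hp+h^2\sum_l\bar b_lF(Q_l),\qquad p^+=p+h\sum_l b_lF(Q_l).
$$

Call this a *fixed-step method*. If it has order $r$ on smooth problems, the quadrature rule $(b_l,c_l)$ on $[0,1]$ is exact for polynomials of degree below $r$.

Let $\phi_t$ be the exact flow, $B_4$ the fourth Bernoulli polynomial, and $\bar B_4$ its periodic extension from $[0,1)$. Define

$$
R(x)=-\tfrac14\sum_l b_l\bar B_4(c_l-x),\qquad J_i=-4|\dot g_a|^3\nabla g_a\Big|_{t=t_i}.
$$

**Theorem 1.** *Apply a fixed-step method of order $r>4$ to a cell-model trajectory that is regular on $[0,t_f]$. At step $n=\lfloor t_f/h\rfloor$ its error is*

$$
e_n=h^4\sum_iR(t_i/h)\,D\phi_{t_f-t_i}(0,J_i)+O(h^5). \tag{3}
$$

*If there is a crossing, then $|e_n|\ge ch^4$, with $c>0$, for a set of values of $1/h$ of positive lower density.*

*Proof.* Let $\Delta_n$ be the error of one step started on the exact trajectory at time $nh$. The force has two bounded derivatives, so

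$$
e_{n+1}=D\phi_h\,e_n+\Delta_n+O(h^2|e_n|+h|e_n|^2). \tag{4}
$$

A step farther than $Ch$ from every crossing time sees a single polynomial force, and has $\Delta_n=O(h^{r+1})$.

For the boundedly many other steps write $F=F^-+G$, where $F^-$ is the polynomial force preceding the crossing. At a point $q(t)+O(h^2)$ with $t-t_i=O(h)$, we have $G=J_i(t-t_i)_+^3+O(h^4)$. Compare the method and the flow with their counterparts for $F^-$. The position part of $\Delta_n$ is $O(h^5)$. With $x=t_i/h$, the momentum part is

$$
h^4J_i\Big[\sum_lb_l(n+c_l-x)_+^3-\int_n^{n+1}(u-x)_+^3\,du\Big]+O(h^5).
$$

The bracket vanishes for all other $n$, since cubics are integrated exactly. For large $n'$,

$$
4\sum_{n<n'}(n+c-x)_+^3=B_4(n'+c-x)-\bar B_4(c-x).
$$

Exactness for quartics gives $\sum_l b_lB_4(n'+c_l-x)=(n'-x)^4$. The brackets therefore sum to $R(x)$, and (4) yields (3).

The function $R$ has mean zero. For $\nu\neq0$ its Fourier coefficients are nonzero multiples of $\sum_lb_le^{2\pi \mathrm i\nu c_l}$. These cannot all vanish, for then an atomic measure would equal Lebesgue measure. Let $\nu_0$ be the lowest positive frequency present.

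As a function of $1/h$, the sum in (3) contains the frequency $\nu_0t_1$ only through its first term. Its mean modulus is thus at least the modulus of that nonzero Fourier coefficient. Being bounded, the sum exceeds half this value on a set of positive lower density. ∎

The eighth-order convergence table in [1] fits this law. Take its $h=10^{-8}$ entry as exact. The position errors at time 50 for $h=10^{-4},10^{-5},10^{-6}$ are then about $3.4\times10^{-2}$, $1.7\times10^{-6}$ and $7\times10^{-10}$. Each lies between $10^{14}h^4$ and $10^{15}h^4$.

### B. A Nested Time-Reversible Symplectic Integrator

Write $D_\tau$ for the drift $q\mapsto q+\tau p$, and $K_\tau[V]$ for the kick $p\mapsto p-\tau\nabla V$. Choose a palindromic scheme

$$
S_\tau[V]=D_{(1-c_s)\tau}K_{b_s\tau}[V]\cdots D_{(c_2-c_1)\tau}K_{b_1\tau}[V]D_{c_1\tau}.
$$

Assume it has order $r\ge2$ as a product formula for two arbitrary noncommuting operators. Yoshida's compositions [3] provide such schemes for every even $r$. The leapfrog, Candy-Rozmus and sixth-order schemes used in [1] qualify.

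Fix $0<\eta<1/2$ and a number of levels $L\ge1$. Put $\gamma=\eta/(2r+3)$, and let $m$ be the least even integer not below $h^{-\gamma}$. Define

$$
h_j=hm^{-j},\qquad \delta_j=m^{-j-1},\qquad \delta_*=\delta_{L+1},\qquad \mu=h_j/\delta_{j+1}=hm^2.
$$

Let $\theta(u)=\frac12[1+\tanh(u/(1-u^2))]$ for $|u|<1$, continued by 0 on the left and 1 on the right. This step is of Gevrey class 2. First smooth the potential in a very thin layer:

$$
V^*=U+\sum_aw_ag_a^k\,\theta(g_a/\delta_*),\qquad H^*=T+V^*.
$$

Then $H^*=H$ wherever $\rho\ge\delta_*$, and $|H^*-H|\le C\delta_*^k$ everywhere.

Next divide the whole potential into shells around the interfaces. Put $\chi_0=1$, $\chi_{L+1}=0$, and

$$
\chi_j=1-\prod_a\theta(2|g_a|/\delta_j-3)\quad(1\le j\le L),\qquad V_j=(\chi_j-\chi_{j+1})V^*\quad(0\le j\le L).
$$

For $1\le j\le L$, the function $\chi_j$ equals 1 where $\rho\le\delta_j$ and 0 where $\rho\ge2\delta_j$. The $V_j$ sum to $V^*$, and $|\nabla V_j|\le C/\delta_{j+1}$. Set $V_{L+1}=0$.

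Write $mc_i=n_i+f_i$, with integers $n_i$, $|f_i|\le1/2$ and $n_{s+1-i}=m-n_i$. Begin with $\Psi_L=S_{h_L}[V_L]$, and for $j<L$ define

$$
\begin{aligned}
\Psi_j&=\Psi_{j+1}^{m-n_s}\hat K_s\cdots\Psi_{j+1}^{n_2-n_1}\hat K_1\Psi_{j+1}^{n_1},\\
\hat K_i&=S_{-f_ih_{j+1}}[V_{j+1}]\;K_{b_ih_j}[V_j]\;S_{f_ih_{j+1}}[V_{j+1}].
\end{aligned} \tag{5}
$$

The integrator is $z_{n+1}=\Psi_0z_n$.

Each *detour* $\hat K_i$ steps off the inner time grid, kicks, and returns. If its kick vanishes, it is exactly the identity. The inner timestep therefore never changes while a particle is deep in a shell.

Most of (5) need not be evaluated. I show below that the following rule, started at level 0, gives exactly the same orbit.

> To advance by $h_j$ at level $j$:
>
> 1. If $j=L$ or $\rho>3\delta_{j+1}$, take one ordinary step $S_{h_j}[V^*]$.
> 2. Otherwise, if $\rho>\delta_{j+1}/2$, apply (5) with $S_{h_{j+1}}[V_{j+1}]$ in place of $\Psi_{j+1}$.
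> 3. Otherwise advance $m$ times at level $j+1$.

**Theorem 2.** *For any potential (1), any $P_0$, and all sufficiently small $h$, the following hold for initial states with $|p_0|\le P_0$.*

*(a) The map $\Psi_0$ is a smooth, symplectic, time-reversible diffeomorphism.*

*(b) For $nh\le\exp(h^{-1/4})$ the rule computes $z_n$, and*
$$|H^*(z_n)-H^*(z_0)|\le Ch^{r-\eta}.$$

*(c) For a trajectory regular on $[0,t_f]$, the position error is at most $\sigma=C(h^{r-\eta}+\delta_*)$. So is the momentum error, except within time $\sigma$ of a crossing.*

*(d) If $k\ge2$, the error on $[0,t_f]$ is at most $C(h^{r-\eta}/\delta_*+\delta_*^{k-1})$, uniformly over all initial states, grazing ones included. In the cell model it is at most $C(h^{r-\eta}+\delta_*^3)$.*

*(e) A regular trajectory costs at most $(st_f+Ch^\gamma)/h$ force evaluations. If $z_0$ has a bounded probability density, each step in the range (b) has expected cost at most $s+Ch^\gamma$.*

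Constants may depend on the fixed data, including $L$, but not on $h$ or $n$. In (c) and (e) they also depend on the trajectory or the density.

Taking $L+2\ge r/\gamma$ makes $\delta_*\le h^r$. The order is then $r-\eta$ for regular trajectories of every potential (1), and for all cell-model trajectories. For general $k\ge2$, taking $\delta_*$ near $h^{r/k}$ gives a uniform order of at least $r(1-1/k)-2\eta$. Since $r$ is arbitrary, so are these orders.

Part (a) is immediate, because (5) is a palindromic product of smooth drifts and kicks. The other parts rest on one local estimate.

### C. One Modified Hamiltonian for All the Levels

Treat $T,V_0,\dots,V_L$ as noncommuting letters. Let $W_j$ be the formal product of the exponentials making up $\Psi_j$, in order of execution. Their absolute durations total at most $\ell h_j$, where $\ell$ does not depend on $m$. Definition (5) gives three identities.

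1. Setting $V_j=0$ turns $W_j$ into $W_{j+1}^m$.
2. Setting $V_{j+1}=\dots=V_L=0$ turns $W_j$ into $S_{h_j}[V_j]$.
3. Setting $V_{j+2}=\dots=V_L=0$ gives $\log W_j=h_j(T+V_j+V_{j+1})$, up to terms of degree above $r$.

For the third, observe what stands between consecutive $V_j$ kicks. It is a product of order-$r$ steps for $T+V_{j+1}$, of total signed duration $(c_{i+1}-c_i)h_j$. The order conditions of $S$ then apply.

By the Baker-Campbell-Hausdorff theorem,

$$
h^{-1}\log W_0=\sum_{n\ge1}Z_n,
$$

where $Z_n$ is a homogeneous Lie polynomial of degree $n$. Interpret $[A,B]$ as $\mathcal L_AB$, the derivative of $B$ along the Hamiltonian flow of $A$. Each $Z_n$ then becomes a smooth function on the whole phase space. Define

$$
\tilde H=\sum_{n\le N}Z_n,\qquad N=\lfloor(eC_1\mu)^{-1/3}\rfloor,
$$

with the constant $C_1$ chosen below.

Let *zone $j$* be the set $\delta_{j+1}/2<\rho\le\frac34\delta_j$, omitting the first inequality for $j=L$ and the second for $j=0$. The zones cover the torus.

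**Lemma.** *Fix $P>1$. For small $h$ we have $|\tilde H-H^*|\le C\mu^r$ wherever $|p|\le P$. Suppose that $q$ is in zone $j$ and $|p|\le P-1$, and write $\delta=\delta_{j+1}$. During $\Psi_j^{\pm1}$ the position changes by $O(\mu\delta)$ and the momentum by $O(\mu)$. Moreover,*

$$
|\tilde H(\Psi_j^{\pm1}z)-\tilde H(z)|\le e^{-N}. \tag{6}
$$

*The difference $(e_q,e_p)$ between $\Psi_jz$ and the time-$h_j$ flow of $H^*$ satisfies*

$$
|e_q|\le C\delta\mu^{r+1},\qquad |e_p|\le C\mu^{r+1}. \tag{7}
$$

*Proof.* Let $\Omega=\{|q'-q|\le c\delta,\ |p'|\le P\}$. For small fixed $c$ we have $\delta/4<\rho<\delta_j$ on $\Omega$, with the same omissions as above. Only $V_j$ and $V_{j+1}$ can be nonzero there, and their sum is $V^*$.

If $j<L$, the set $\Omega$ misses both the smoothing layer and the support of $\chi_{j+2}$. If $j=L$, the smoothing scale is $\delta$ itself. In either case, rescaling $q$ by $\delta$ and using the closure properties of the Gevrey class gives

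$$
|\partial^\alpha V_i|\le C^{1+|\alpha|}(|\alpha|!)^2\delta^{-|\alpha|}\quad\text{on }\Omega. \tag{8}
$$

The total duration is $O(\mu\delta)$. This proves the displacement bounds and keeps all intermediate states in $\Omega$.

*Size of the terms.* A right-nested bracket of $n\ge2$ letters expands into at most $d^{n-1}(n-1)!$ products. Each has $n$ factors carrying $n-1$ position derivatives in all. By (8), the bracket is bounded on $\Omega$ by

$$
(Cn^3/\delta)^{n-1}. \tag{9}
$$

By the first identity, $Z_n$ agrees on $\Omega$ with the degree-$n$ part of $h_j^{-1}\log W_j$. Thus only the local timestep enters.

Degree by degree, the sums of absolute coefficients of $\log W_j$ are majorized by the series $-\log(2-e^{\ell h_jx})$. The Dynkin-Specht-Wever lemma [4] says that a Lie polynomial of degree $n$ is unchanged when each word is replaced by $1/n$ times its right-nested bracket. So $Z_n$ is a combination of such brackets, with absolute coefficient sum at most $C^nh_j^{n-1}$. Hence, for $C_1$ large,

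$$
|Z_n|\le(C_1n^3\mu)^{n-1}\qquad(n\ge2).
$$

The third identity gives $Z_1=H^*$ and $Z_2=\dots=Z_r=0$ on $\Omega$. Therefore

$$
|\tilde H-H^*|\le\mu^r\sum_{n>r}(C_1n^3)^re^{-(n-1-r)}\le C\mu^r.
$$

*Conservation.* Regard $\Psi_j$ as the flow of a Hamiltonian $A(t)$ that is piecewise equal to plus or minus one letter. For a smooth observable $\Phi$, iterate

$$
\Phi(z(t))=\Phi(z)+\int_0^t(\mathcal L_{A(u)}\Phi)(z(u))\,du.
$$

Write $W_j^{(i)}$ for the degree-$i$ part of $W_j$, with each letter $A$ acting as $\mathcal L_A$. We obtain

$$
\Big|\Phi(\Psi_jz)-\sum_{i\le n}(W_j^{(i)}\Phi)(z)\Big|
\le\frac{(\ell h_j)^{n+1}}{(n+1)!}\max\sup_\Omega|\mathcal L_{A_1}\cdots\mathcal L_{A_{n+1}}\Phi|. \tag{10}
$$

The maximum is over all choices of letters.

Since $W_j$ commutes with its logarithm, $\sum_{i+n=\nu}W_j^{(i)}Z_n=Z_\nu$ on $\Omega$ for every $\nu$. Apply (10) to each $Z_n$, expanding through degree $N-n$, and sum over $n\le N$. The polynomial parts add up to $\tilde H(z)$.

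Each remainder involves brackets of $N+1$ letters, with coefficient sum at most $C^Nh_j^N$. By (9), and after enlarging $C_1$, the remainders total at most $(C_1N^3\mu)^N\le e^{-N}$. The same argument applies to $W_j^{-1}$, proving (6).

*Accuracy.* Use (10) with $n=r$ for the components of $q$ and $p$, and make the same expansion of the flow of $H^*$. The polynomial parts agree by the third identity. A word of $r+1$ Lie derivatives is $O(\delta^{-r})$ on $q$ and $O(\delta^{-r-1})$ on $p$. This proves (7). ∎

### D. Energy Conservation for Exponentially Long Times

Let $V_{\max}$ bound $|V^*|$ for all small $h$. Choose $P>1$ with

$$
(P-1)^2/2>P_0^2/2+2V_{\max}+3.
$$

By the Lemma, a state with $|p|\le P$ and $\tilde H\le\tilde H(z_0)+1$ actually has $|p|\le P-1$.

Follow the full evaluation of (5), skipping nothing. A *call* is one application of some $\Psi_j^{\pm1}$. It is *deep* if $j<L$ and it starts with $\rho\le\delta_{j+1}/2$. It is *elementary* if it is not deep but all calls enclosing it are.

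One step contains at most $(Cm)^L$ elementary calls. Also $N\ge ch^{-(1-2\gamma)/3}$, and $(1-2\gamma)/3>1/4$. Over the time range in (b), the number of elementary calls multiplied by $e^{-N}$ is therefore less than $\mu^r$.

We prove three assertions by induction in order of execution:

- the momentum never exceeds $P$;
- each elementary call satisfies the hypotheses of the Lemma;
- each detour belonging to a deep call is the identity.

Suppose they hold so far. By (6), $\tilde H$ has changed by less than $\mu^r$, so the current state has $|p|\le P-1$. Within an enclosing deep call of level $j$, the position has moved by at most $P\ell h_j=O(\mu\delta_{j+1})$. Thus $\rho\le\frac34\delta_{j+1}$.

If the next operation is an elementary call, it consequently starts in its zone, and the Lemma applies. If it is a detour of level $j$, its first part changes the momentum by $O(h_{j+1}/\delta_{j+2})=O(\mu)$. The kick then occurs at $\rho<\delta_{j+1}$, where $V_j$ vanishes identically. The last part of the detour undoes the first. This completes the induction.

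It follows that $|H^*(z_n)-H^*(z_0)|\le C\mu^r\le Ch^{r-\eta}$.

It also follows that a deep call equals $\Psi_{j+1}^{\pm m}$, which justifies case 3 of the rule. The rule's forward calls all occur in the full evaluation, since a walk from 0 to $m$ takes every step $i\to i+1$.

In an elementary call the potentials beyond $V_{j+1}$ vanish, which justifies case 2. If the call starts with $\rho>3\delta_{j+1}$, then $V_{j+1}$ vanishes too, which justifies case 1. This proves (b).

### E. Trajectory Errors at Cutoffs and Jumps

The rule divides the orbit into forward elementary calls. On each one, take the exact flow of $H^*$ and add the discrepancy (7) linearly in time. This produces a continuous path through all the computed states, obeying

$$
\dot q=p+\xi,\qquad \dot p=-\nabla V^*(q)+\zeta.
$$

At level $j$, estimates (7) and (8) give $|\xi|\le C\mu^r$ and $|\zeta|\le C\mu^r/\delta_{j+1}$. For $j\ge1$ we have $\rho<m\delta_{j+1}$, while $\delta_1=m^{-2}$. Hence, at every level,

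$$
|\xi|\le\sigma_0,\qquad |\zeta|\le\frac{\sigma_0}{\rho+\delta_*},\qquad \sigma_0=Cm^2\mu^r. \tag{11}
$$

The choice of $\gamma$ gives $\sigma_0\ln(1/\delta_*)\le Ch^rm^{2r+3}\le Ch^{r-\eta}$.

*Proof of (d).* For $k\ge2$ the true force is Lipschitz, and $|\nabla V^*-\nabla V|\le C\delta_*^{k-1}$. Gronwall's inequality and (11) give the first bound.

In the cell model, (2) shows that every $g_a$ is less than $\delta_j$ during a call of level $j\ge1$. For the finitely many derivatives needed in (7), estimate (8) therefore gains a factor $\delta_j^4$. Every nonzero remainder word contains a potential, so (7) gains this factor too. Since $\delta_j^4/\delta_{j+1}\le m$, we obtain

$$
|\xi|+|\zeta|\le Cm^2\mu^r\le Ch^{r-\eta}. \tag{12}
$$

This gives the second bound.

*Proof of (c).* Put $\sigma_1=\sigma_0\ln(1/\delta_*)+\delta_*$. Proceed through the crossings one at a time, assuming an $O(\sigma_1)$ error at a fixed time before $t_i$.

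Until it reaches the layer $|g_a|\le\delta_*$, the path solves the smooth incoming equations with the perturbation (11). While it stays close to the incoming solution, $g_a(q(t))$ is monotone near $t_i$, with speed bounded below. Thus

$$
\int|\zeta|\,dt\le C\sigma_0\ln(1/\delta_*).
$$

Gronwall's inequality confirms that it does stay close. The path enters the layer at time $t_i+O(\sigma_1)$, within $O(\sigma_1)$ of the exact incoming state.

Inside the layer set $X=g_a(q)/\delta_*$, and measure time from entry in units of $\delta_*$. Let $\mathbf n$ be $\nabla g_a$ at the exact crossing point. Let $w$ be the value of $w_a$ there if $k=0$, and zero otherwise. On bounded intervals of the scaled time,

$$
X'=\mathbf n\cdot p+O(\sigma_1),\qquad p'=-w\,\theta'(X)\,\mathbf n+O(\sigma_1).
$$

Without the error terms this system conserves the tangential momentum and $v^2/2+w\theta(X)$. We have $\theta'>0$ inside the layer, and initially $v\ne0$ and $v^2\ne2\Delta V$. Its solution therefore either passes through or turns once at a point of nonzero force. In both cases it leaves transversally in finite scaled time, with exactly the momentum prescribed in Section II.

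By Gronwall's inequality the actual path leaves at time $t_i+O(\sigma_1)$, within $O(\sigma_1)$ of the exact outgoing state. The outgoing leg is estimated like the incoming one. There are finitely many crossings, so (c) follows.

The argument also shows that the path spends time at most $C\delta$ in $\{\rho\le\delta\}$, for every $\delta\ge\delta_*$.

### F. The Number of Force Evaluations

Case 1 of the rule costs $s$ evaluations and case 2 costs $O(m)$. Each call also evaluates $\rho$ once. Calls of level $j\ge1$ occur only where $\rho\le\delta_j$. Case 2 at level $j$ starts only where $\rho\le3\delta_{j+1}$.

For a regular trajectory, the residence-time bound allows $O(\delta_j/h_j)=O(1/(mh))$ calls at each level $j\ge1$. It allows $O(\delta_{j+1}/h_j)=O(1/(m^2h))$ instances of case 2 at each level $j<L$. The extra cost is $O(1/(mh))$.

For random initial states, one step has $m^j$ possible calls of level $j$. If executed, each starts at a point

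$$
\Psi_j^{i_j}\cdots\Psi_1^{i_1}\Psi_0^nz_0,\qquad 0\le i_1,\dots,i_j<m.
$$

This is the image of $z_0$ under a fixed volume-preserving map. The set $\{\rho\le\delta,\ |p|\le P\}$ has volume $O(\delta)$. The expected cost is therefore at most

$$
s+C\sum_{j=1}^Lm^j\delta_j=s+O(1/m),
$$

uniformly in $n$. This proves (e) and completes Theorem 2. ∎

## IV. Lyapunov Instability and the Time of Accuracy

Return to the cell model. Let $E(h)$ be the largest phase-space error at step times up to $\kappa\ln(1/h)$, where $\kappa>0$ is fixed.

**Theorem 3.** *For almost every initial state of energy $1/2$ whose largest Lyapunov exponent $\lambda$ is positive, the following hold.*

*(a) For a fixed-step method of order above four and $\kappa\lambda<4$, we have $E(h)\le h^{4-\kappa\lambda-o(1)}$. On a set of values of $1/h$ of positive lower density, $E(h)\ge h^{4-\kappa\lambda+o(1)}$.*

*(b) For the nested method with $\delta_*\le h^r$ and $\kappa\lambda<r-\eta$, we have $E(h)\le h^{r-\eta-\kappa\lambda-o(1)}$.*

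*Proof.* We use two standard consequences of Oseledets' theorem [5]. For almost every state and every $\varepsilon>0$,

$$
\|D\phi_{t-u}(\phi_uz)\|\le Ce^{\lambda(t-u)+\varepsilon t}\qquad(0\le u\le t).
$$

Also, because the flow is symplectic, the variational equations have a nonzero solution $y=(y_q,y_p)$ of exponent $-\lambda$.

*Upper bounds.* Both methods obey a recursion of the form (4). We claim that the sum of $|\Delta_n|$ over any unit time interval is $O(h^\nu)$, with $\nu=4$ in (a) and $\nu=r-\eta$ in (b). For the nested method, take $\Delta_n=\Psi_0z_n-\phi_hz_n$ and use (12).

A fixed-step method sees a single polynomial force unless some $|g_a(q(t))|$ is $O(h^2)$ within time $O(h)$ of the step. In such a step the offending forces are $O(h^3)$, so $\Delta_n=O(h^4)$.

Near an interface, (2) makes both the potential and the force small. There

$$
\ddot g_a=-2|p|^2-2(q-o_a)\cdot F\le-1.
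$$

This concavity allows only boundedly many exceptional steps per unit time, even at grazing. The claim follows.

Assume inductively that, with $t=nh$,

$$
|e_n|\le C_0h^\nu e^{(\lambda+2\varepsilon)t}. \tag{13}
$$

Variation of constants in (4) bounds the next error by

$$
C(1+t)h^\nu e^{(\lambda+\varepsilon)t}\big[1+C_0he^{2\varepsilon t}+C_0^2h^\nu e^{(\lambda+4\varepsilon)t}\big].
$$

For $t\le\kappa\ln(1/h)$ and small $\varepsilon$, the last two terms in the bracket tend to zero. The induction closes for large $C_0$, proving both upper bounds.

*Some crossing error is amplified.* I claim that $y_q(t_i)\cdot J_i\neq0$ for some $i$. Inside a disc, $|q-o_a|^2$ is uniformly convex in time, so each passage ends. There are infinitely many passages, since eventual free flight would give $\lambda=0$. The energy variation $dH(y)$ is constant and decays, so it is zero.

The duration $\Gamma(M)$ of a passage depends only on the angular momentum $M\in(-1,1)$ about the center. It is analytic by the implicit function theorem, and it tends to zero as $|M|\to1$. Hence $\Gamma'(M)\ne0$ at every passage of almost every trajectory.

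If the claim failed, $y$ would leave every crossing time unchanged to first order, and so would leave every $M$ unchanged. At entry to a disc it would annihilate the three independent differentials $dg_a,dH,dM$. It would thus be an infinitesimal rotation about that disc's center.

On the free flight between two discs, viewed in the plane, $y$ would be a rotation about two different centers. The momentum components force equal rotation angles, and the position components then force both angles to vanish. This contradicts $y\ne0$.

*Lower bound.* Pair (4) with $y$ using the symplectic form $\omega$, which $D\phi_h$ preserves. By (13), the remainders contribute at most

$$
Ct\big(h^5e^{3\varepsilon t}+h^8e^{(\lambda+5\varepsilon)t}\big)=o(h^4).
$$

Fix a large time $t'$ that is not a crossing time. The local errors after $t'$ contribute $O(h^4e^{-\lambda t'/2})$. The calculation in Theorem 1 handles those before it, giving

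$$
h^{-4}\omega(y(nh),e_n)=\sum_{t_i<t'}R(t_i/h)\,y_q(t_i)\cdot J_i+O(e^{-\lambda t'/2})+o(1)
$$

at $n=\lfloor\kappa\ln(1/h)/h\rfloor$.

Apply the lowest-frequency argument to the first nonzero term. The sum has modulus at least $c>0$ on a set of positive lower density, with $c$ independent of $t'$. Choose $t'$ so that the tail is below $c/4$. Since $|y(t)|\le Ce^{-(\lambda-\varepsilon)t}$, on this set we obtain $|e_n|\ge c'h^4e^{(\lambda-\varepsilon)nh}$. Letting $\varepsilon$ decrease to zero finishes the proof. ∎

## V. Earlier Developments and Summary

Loss of order at nonsmooth points is classical [6], and Hernandez [7] has studied how finite smoothness spoils the energy behavior of symplectic orbits. Theorem 1 is an Euler-Maclaurin calculation of the order loss for the cell model.

Several ingredients of the construction have earlier sources. Reversible multiple time stepping comes from Tuckerman, Berne and Martyna [8]. Distance shells with successively smaller timesteps come from Skeel and Biesiadecki [9] and from Duncan, Levison and Lee [10], whose second-order schemes address close encounters. Smoothing a jump is the penalty method discussed in [2]. Conjugated kicks appear in symplectic correctors [11]. Optimal truncation of a modified Hamiltonian is the strategy of Benettin and Giorgilli [12] for analytic problems.

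Other approaches locate the crossings themselves. They include implicit variational collision integrators [13], stabilized hard-sphere integrators [14], and conservative methods for transversal dynamics [15].

The present construction places shells around the interfaces and joins integer powers of each inner map by cancelling detours. This permits arbitrary order while retaining a single modified Hamiltonian across all levels. Compared with [2], it raises the symplectic order for curved interfaces from one to any prescribed value, and it supplies a long-time energy bound. It requires smoother pieces than [2] does.

The results have limits. They are asymptotic, the threshold on $h$ may be very small, and I have run no numerical tests. Individual steps near an interface are expensive, and the cost estimate is not uniform over grazing trajectories. For $k=0$, the conserved quantity $H^*$ differs from $H$ inside the thin smoothing layer. Positivity of $\lambda$ is a hypothesis of Theorem 3.

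For the cell model, Lyapunov instability fixes how fast errors grow, while the cutoff fixes their initial size. Take the estimate $\lambda\simeq0.7$ from [1]. Asymptotically, a tenfold reduction of the timestep then adds about 13 units to the guaranteed time of accuracy for any fixed-step method of order above four. A nested eighth-order scheme adds about 26, and the gain grows in proportion to the order.

## References

1. W. G. Hoover and C. G. Hoover, "Comparison of Very Smooth Cell-Model Trajectories Using Five Symplectic and Two Runge-Kutta Integrators", arXiv preprint (April 2015).
2. M. Tao and S. Jin, "Accurate and Efficient Simulations of Hamiltonian Mechanical Systems with Discontinuous Potentials", arXiv:2101.11018.
3. H. Yoshida, "Construction of Higher Order Symplectic Integrators", Physics Letters A **150**, 262 (1990).
4. C. Reutenauer, *Free Lie Algebras* (Oxford University Press, 1993).
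5. L. Barreira and Ya. Pesin, *Nonuniform Hyperbolicity* (Cambridge University Press, 2007).
6. C. W. Gear and O. Østerby, "Solving Ordinary Differential Equations with Discontinuities", ACM Transactions on Mathematical Software **10**, 23 (1984).
7. D. M. Hernandez, "Improving the Accuracy of Simulated Chaotic N-Body Orbits Using Smoothness", arXiv:1904.03364.
8. M. Tuckerman, B. J. Berne, and G. J. Martyna, "Reversible Multiple Time Scale Molecular Dynamics", Journal of Chemical Physics **97**, 1990 (1992).
9. R. D. Skeel and J. J. Biesiadecki, "Symplectic Integration with Variable Stepsize", Annals of Numerical Mathematics **1**, 191 (1994).
10. M. J. Duncan, H. F. Levison, and M. H. Lee, "A Multiple Time Step Symplectic Algorithm for Integrating Close Encounters", Astronomical Journal **116**, 2067 (1998).
11. J. Wisdom, M. Holman, and J. Touma, "Symplectic Correctors", Fields Institute Communications **10**, 217 (1996).
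12. G. Benettin and A. Giorgilli, "On the Hamiltonian Interpolation of Near-to-the-Identity Symplectic Mappings with Application to Symplectic Integration Algorithms", Journal of Statistical Physics **74**, 1117 (1994).
13. R. C. Fetecau, J. E. Marsden, M. Ortiz, and M. West, "Nonsmooth Lagrangian Mechanics and Variational Collision Integrators", SIAM Journal on Applied Dynamical Systems **2**, 381 (2003).
14. S. D. Bond and B. J. Leimkuhler, "Stabilized Integration of Hamiltonian Systems with Hard-Sphere Inequality Constraints", SIAM Journal on Scientific Computing **30**, 134 (2008).
15. A. N. Hirani, A. T. S. Wan, and N. Wojtalewicz, "Conservative Integrators for Piecewise Smooth Systems with Transversal Dynamics", arXiv:2106.07484.
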